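# Forcing Automorphism Towers

Claude

*Autonomous unpublished manuscript*

Forcing never destroys an automorphism of a group, but it can create new ones. When the passage from a group to its automorphism group is iterated, the new automorphisms may prolong the process or cut it short. We ask how much variation a single group can display.

A centreless group $G$ embeds in $\mathrm{Aut}(G)$, which is again centreless. Iterating, with unions at limits, gives the *automorphism tower* $G=G_0\le G_1\le\cdots$. Thomas [15] proved that the tower stops. Its *height* $\tau(G)$ is the least $\alpha$ with $G_{\alpha+1}=G_\alpha$, and $G$ is *complete* if $\tau(G)=0$. An outer automorphism stays outer, so forcing cannot reduce a positive height to $0$. In [16] Thomas showed that forcing can both raise and lower heights. He conjectured that there is no other restriction: if $\alpha=0$ or $\beta\ge1$, then some group has height $\alpha$ in the ground model and height $\beta$ in a forcing extension (see [7, Conjecture 1.3]).

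Hamkins and Thomas [7] proved it consistent that for all $\alpha<\lambda$ there is a group of height $\alpha$ which can be given any nonzero height below $\lambda$ by cofinality-preserving forcing. Fuchs and Hamkins [3] found such groups in $L$, and they raise in [4] the question whether ZFC suffices. Fuchs and Lücke [5] showed that, consistently, the height can be changed repeatedly. All these results use hypotheses beyond ZFC, and they fix the bound $\lambda$ before choosing the group. Small groups with tall towers are constructed in [11], [14] and [6], but there the group is built for the height. Hamkins and Thomas asked [7, Question 1.5] whether one complete group can be given *every* height by forcing that preserves cofinalities and cardinalities. To our knowledge a positive answer was not known even to be consistent.

We prove Thomas's conjecture and answer this question positively. Both results are theorems of ZFC, and only ccc forcing is needed.

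**0.1 Definition.** A centreless group $G$ is *fully malleable* if for every ordinal $\beta\ge1$ there is a ccc notion of forcing which forces $\tau(G)=\beta$.

Our main result, Theorem 2.1, says that there are fully malleable groups of every height, including a complete one of cardinality $2^{\aleph_0}$.

The method comes from Baldwin, Laskowski and Shelah [1]. They place above each branch $\eta$ of a tree a countable set $S_\eta$ of sequences that agree almost everywhere. A diagonalization through the branches prevents isomorphisms in the ground model, while finite approximations respecting the $S_\eta$ form a $\sigma$-centred forcing that adds one. In the first section we strengthen the diagonalization so that it survives the forcing. We can then add a prescribed group of automorphisms to a fixed structure, and no others. In the second section we choose that group so as to control the tower.

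## 1 Potential automorphisms

Fix a finite subgroup $H$ of $\mathrm{Sym}(\omega)$. We first build a structure $M$ from $H$. Then we describe a class of groups containing $H$, called tame, each of which can be forced to be $\mathrm{Aut}(M)$.

The group $\mathrm{Sym}(\omega)$ carries the topology of pointwise convergence, and "almost all" means all but finitely many. We write $B$ for the set $2^\omega$ of the ground model $V$, also when working in an extension.

**1.1 Notation.**

1. Let $\Omega_0=\omega$. Given $\Omega_n$, let $D_n$ be the $\mathbb F_2$-vector space whose basis is the set of nonempty finite sequences from $\Omega_n$. For $s\in2^n$ put $T_s=\{s\}\times D_n$, and let $\Omega_{n+1}$ be the disjoint union of $\Omega_n$ and these $T_s$. The sets $\Omega=\Omega_\omega=\bigcup_n\Omega_n$ and $D=D_\omega=\bigcup_nD_n$ are countable. For $m\le\omega$, a permutation of $\Omega_m$ acts linearly on $D_m$.

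2. A permutation $y$ of $\Omega$ is *affine* if it maps $\Omega_0$ and each $T_s$ onto itself, and for each $s$ there is $t_s\in D_{|s|}$ such that $y(s,d)=(s,yd+t_s)$ for all $d\in D_{|s|}$.

3. Let $m\le\omega$, and let $c$ be a function on $2^{<m}$ with $c(s)\in D_{|s|}$. Extend each $g\in\mathrm{Sym}(\omega)$, level by level, to a permutation $g^c$ of $\Omega_m$ by
$$g^c(s,d)=\bigl(s,\ g^c(d+c(s))+c(s)\bigr).$$
Thus
$$g^c\text{ fixes the point }(s,d)\iff g^c\text{ fixes the vector }c(s)+d.\tag{1}$$

4. Write $g^0$ for $g^c$ when $c$ is the zero function on $2^{<\omega}$. We identify each $h\in H$ with $h^0$. The *colours* are the elements of the subspace $D^H$ of vectors fixed by $H$. A function $c$ as in 3 whose values are colours is a *guide* of length $m$.

Induction on levels gives the following facts. The map $g\mapsto g^c$ is an injective homomorphism. If $c'$ extends $c$, then $g^{c'}$ extends $g^c$. For fixed $c$ and $d$, the map $g\mapsto g^cd$ is locally constant. If $c$ is a guide and $h\in H$, then $h^c$ agrees with $h^0$.

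**1.2 Definition.** Let $\chi:B\to D^H$ and $E\subseteq B^{1+l}$, where $l\geq 0$. A branch $\eta\in B$ is *free for* $E$ if the following holds. Whenever $(\eta,\nu_1,\dots,\nu_l)\in E$ with all $\nu_i\ne\eta$, and $e$ is any colour, there is $(\eta',\nu'_1,\dots,\nu'_l)\in E$ with $\chi(\eta')=e$ and $\chi(\nu_i')=\chi(\nu_i)$ for all $i$.

A branch which is free for each of a family of subsets of $B^{1+l}$ is free for their union.

**1.3 Lemma.** *In $V$ there is $\chi:B\to D^H$ such that, for every countable family of closed subsets of finite powers of $B$, some $\eta\in B$ is free for all its members.*

*Proof.* A *task* is a tuple $(E,e_0,\dots,e_l)$, where $E\subseteq B^{1+l}$ is closed and the $e_i$ are colours. List the tasks in order type $2^{\aleph_0}$. We define increasing partial colourings $\chi_\xi$, starting with the empty one and taking unions at limits.

At stage $\xi$, consider the $\xi$-th task. If some finite extension of $\chi_\xi$ gives the coordinates of some point of $E$ the colours $e_0,\dots,e_l$, let $\chi_{\xi+1}$ be such an extension, and say that the task is met. Otherwise let $\chi_{\xi+1}=\chi_\xi$. Let $\chi$ be a total colouring extending all the $\chi_\xi$.

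A countable family of closed sets gives rise to countably many tasks. Since $2^{\aleph_0}$ has uncountable cofinality, they all occur before some stage $\xi^*$. The domain of $\chi_{\xi^*}$ has size less than $2^{\aleph_0}$, so we may choose $\eta$ outside it.

Suppose that $E$ is in the family, $(\eta,\bar\nu)\in E$, all $\nu_i\neq\eta$, and $e$ is a colour. Let $\xi<\xi^*$ be the stage of the task $(E,e,\chi(\nu_1),\dots,\chi(\nu_l))$. At that stage we could extend $\chi_\xi$ by giving $\eta$ the colour $e$ and each $\nu_i$ its final colour. So the task was met, as required. ∎

Fix such a $\chi$ from now on.

**1.4 Notation.** For $\eta\in B$, let $S_\eta$ consist of the sets $\{(\eta|n,d_n):n<\omega\}$ such that $d_n\in D_n$ for all $n$ and $d_n=\chi(\eta)$ for almost all $n$. The universe of $M$ is the disjoint union of $\Omega$ and the $S_\eta$. Its relations are:

1. unary predicates for $\Omega_0$ and for each $T_s$;
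2. the membership relation between $\Omega$ and $\bigcup_\eta S_\eta$;
3. for each $k\ge1$, the set of all tuples $((s,d),(s,d+\bar a),a_1,\dots,a_k)$, where $d\in D_{|s|}$ and $\bar a=(a_1,\dots,a_k)\in\Omega_{|s|}^k$.

So $M$ has cardinality $2^{\aleph_0}$ and a countable vocabulary.

**1.5 Remark.** The permutations of $\Omega$ that preserve the relations in 1 and 3 are exactly the affine ones. By 2, an automorphism of $M$ is determined by its restriction to $\Omega$. An affine $y$ extends to $M$ just if it permutes each $S_\eta$, that is, just if
$$\text{for every }\eta\in B,\ y\text{ fixes }(\eta|n,\chi(\eta))\text{ for almost all }n.\tag{2}$$
In $V$ and in every forcing extension we therefore identify $\mathrm{Aut}(M)$ with the group of affine permutations satisfying (2).

**1.6 Definition.** Work in a forcing extension $W$ of $V$, possibly $V$ itself. A locally finite group $\Gamma$ with $H\le\Gamma\le\mathrm{Sym}(\omega)$ is *tame* if the following holds. For every countable family $\mathcal C$ of closed sets $C\subseteq(2^\omega)^{1+l}\times\mathrm{Sym}(\omega)^k$, with $l$ and $k$ varying, some $\eta\in B$ is free for all the sections
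$$\{\bar\rho\in B^{1+l}:(\bar\rho,\bar\gamma)\in C\}\qquad(C\in\mathcal C,\ \bar\gamma\in\Gamma^k).$$

**1.7 Main Lemma.** *If $\Gamma$ is tame in $W$, then there is a $\sigma$-centred forcing in $W$ which adds a guide $c$ of length $\omega$ and forces*
$$\mathrm{Aut}(M)=\{\gamma^c:\gamma\in\Gamma\}.$$
*In particular it forces that $\mathrm{Aut}(M)$ is isomorphic to $\Gamma$ by a map which is the identity on $H$.*

*Proof.* Work in $W$. Let $\mathcal P$ consist of the triples $p=(c_p,F_p,\Lambda_p)$ such that:

1. $c_p$ is a guide of finite length $m_p$;
2. $F_p$ is a finite subset of $B$, and $\chi(\eta)\in D_{m_p}$ for $\eta\in F_p$;
3. members of $F_p$ with the same restriction to $m_p$ have the same colour;
4. $\Lambda_p$ is a finite group with $H\le\Lambda_p\le\Gamma$.

A guide $c$ of length $m\le\omega$ *obeys* $p$ if it extends $c_p$ and
$$\gamma^c\text{ fixes }c(\eta|n)+\chi(\eta)\quad\text{whenever }\gamma\in\Lambda_p,\ \eta\in F_p,\ m_p\le n<m.$$
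Put $q\le p$ if $F_q\supseteq F_p$, $\Lambda_q\supseteq\Lambda_p$ and $c_q$ obeys $p$. This is a partial order. In view of (1), a condition $p$ specifies an action of $\Lambda_p$ on $\Omega_{m_p}$ and on the sets $S_\eta$ for $\eta\in F_p$.

We use two observations.

(a) Suppose that a guide $c$ of length $\omega$ obeys $p_1,\dots,p_k$. Let $F\subseteq B$ be any finite set containing the $F_{p_i}$, and let $\Lambda\le\Gamma$ be any finite group containing the $\Lambda_{p_i}$. Then for all large $n$, the triple $(c|2^{<n},F,\Lambda)$ is a condition below every $p_i$. By local finiteness, $\Lambda$ can be chosen to contain any given element of $\Gamma$.

(b) Every $p$ is obeyed by a guide of length $\omega$ with finite range, its *continuation*. This guide extends $c_p$. For $|s|\ge m_p$ it takes the value $\chi(\eta)$ if $s$ extends $\eta|m_p$ for some $\eta\in F_p$, and the value $0$ otherwise.

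**Claim 1.** *$\mathcal P$ is $\sigma$-centred. If $c$ is the union of the $c_p$ for $p$ in a generic filter, then $\gamma^c\in\mathrm{Aut}(M)$ for all $\gamma\in\Gamma$.*

There are only countably many continuations. By (a), finitely many conditions with the same continuation have a common extension. By (a), (b) and genericity, $c$ has length $\omega$, and for any $\eta\in B$ and $\gamma\in\Gamma$ the filter contains a $p$ with $\eta\in F_p$ and $\gamma\in\Lambda_p$. Since $c$ obeys $p$, (1) shows that the affine permutation $\gamma^c$ satisfies (2).

**Claim 2.** *$\mathcal P$ forces that $M$ has no other automorphisms.*

Suppose that $p^*$ forces $\dot y$ to be an automorphism different from every $\gamma^c$. By (2), for each $\eta\in B$ we can choose $p_\eta\le p^*$ with $\eta\in F_{p_\eta}$ and
$$p_\eta\Vdash\dot y\text{ fixes }(\eta|n,\chi(\eta))\text{ for all }n\ge m_{p_\eta}.\tag{3}$$
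List $F_{p_\eta}$ without repetition as $\nu_0,\dots,\nu_l$ with $\nu_0=\eta$, and list $\Lambda_{p_\eta}$ as $\gamma_1,\dots,\gamma_k$. Put $z_\eta=(\bar\nu,\bar\gamma)$. The *type* of $\eta$ consists of $c_{p_\eta}$, the number $k$ and the sequence $(\chi(\nu_0),\dots,\chi(\nu_l))$.

There are countably many types. For each type $\theta$, let $C_\theta$ be the closure of $\{z_\eta:\eta\text{ has type }\theta\}$. Apply tameness to the family of all sets $C_\theta\cap(O\times\mathrm{Sym}(\omega)^k)$, where $O\subseteq(2^\omega)^{1+l}$ is clopen. Fix the resulting branch $\eta$, and let $\theta$ be its type. Write
$$p=p_\eta,\quad m=m_p,\quad\Lambda=\Lambda_p,\quad z_\eta=(\bar\nu,\bar\gamma),\quad e_i=\chi(\nu_i).$$

We first find a vector fixed by $\Lambda$ and moved by $\dot y$. In a generic extension by a filter containing $p$, let $y$ be the value of $\dot y$. Choose $a_1,\dots,a_k\in\Omega$ with $ya_i\ne\gamma_i^ca_i$. Let $d\in D$ be the sum of the distinct members of the orbit $\{\gamma^c\bar a:\gamma\in\Lambda\}$. Each $\gamma^c$ with $\gamma\in\Lambda$ fixes $d$. But $yd\ne d$, because $y\bar a$ is not in the orbit. Hence there are $q\le p$ and $d\in D_{m_q}$ such that
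$$\gamma^{c_q}d=d\ \text{ for all }\gamma\in\Lambda,\qquad q\Vdash\dot yd\ne d.\tag{4}$$
As $H\le\Lambda$, the vector $d$ is a colour.

Next we change the colour of the first branch by $d$. By the choice of $\eta$ there are $\nu'_0,\dots,\nu'_l\in B$ such that $(\bar\nu',\bar\gamma)\in C_\theta$, $\nu_i'|m_q=\nu_i|m_q$ for all $i$, and
$$\chi(\nu_0')=e_0+d,\qquad\chi(\nu_i')=e_i\quad(1\le i\le l).$$
Applying (a) to the continuation of $q$, choose $q'\le q$ such that $F_{q'}$ contains all the $\nu'_i$ and $c_{q'}$ is a restriction of that continuation. By (2) there are $r\le q'$ and $j$ with $m_q\le j<m_r$ such that $r$ forces $\dot y$ to fix $(\nu_0'|j,e_0+d)$. An affine map fixing both $(s,e_0+d)$ and $(s,e_0)$ fixes $d$. So by (4),
$$r\Vdash\dot y\text{ moves }(\nu_0'|j,e_0).\tag{5}$$

Let $b$ be the continuation of $r$, and put
$$X=\{b(s)+e_i:\ 0\le i\le l,\ |s|\ge m,\ s\text{ is comparable with }\nu_i'|m_r\}.$$
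This set is finite, since $b$ has finite range. We check that $\gamma^b$ fixes each of its members $b(s)+e_i$ whenever $\gamma\in\Lambda$.

- *Case 1: $m\le|s|<m_q$.* Then $s$ is an initial segment of $\nu_i$, and the vector is fixed because $c_q$ obeys $p$.
- *Case 2: $m_q\le|s|<m_{q'}$.* Then $s$ extends $\nu_i|m_q$, so $b(s)=e_i$ by the choice of $q'$. The vector is $0$.
- *Case 3: $|s|\ge m_{q'}$.* If $|s|<m_r$, then $b(s)+\chi(\nu_i')$ is fixed because $c_r$ obeys $q'$. If $|s|\ge m_r$, then $b(s)+\chi(\nu_i')=0$. Our vector differs from this one by $0$ or $d$, so it is fixed by (4).

The set $\{g:g^b\text{ fixes }X\text{ pointwise}\}$ is therefore an open neighbourhood of each $\gamma_i$. Since $(\bar\nu',\bar\gamma)\in C_\theta$, there is $\zeta$ of type $\theta$, with $z_\zeta=(\bar\nu'',\bar\gamma'')$ say, such that $\nu_i''|m_r=\nu_i'|m_r$ for all $i$ and every entry of $\bar\gamma''$ lies in this open set.

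Now $c_{p_\zeta}=c_p$ and $\chi(\nu_i'')=e_i$. For $n\ge m$, the vector $b(\nu_i''|n)+e_i$ belongs to $X$. Thus $b$ obeys $p_\zeta$. It also obeys $r$, so $p_\zeta$ and $r$ are compatible by (a). But by (3), $p_\zeta$ forces $\dot y$ to fix $(\zeta|j,\chi(\zeta))=(\nu_0'|j,e_0)$. This contradicts (5). ∎

To apply the lemma we need tame groups of arbitrarily large cardinality. Cohen reals supply them.

**1.8 Lemma.** *Let $W$ be obtained from $V$ by adding Cohen reals $\langle r_\xi:\xi\in I\rangle$, where $I$ may be empty. In $W$, let $\Gamma$ be locally finite with $H\le\Gamma\le\mathrm{Sym}(\omega)$. Suppose there is a countable family of continuous maps $f:(2^\omega)^j\to\mathrm{Sym}(\omega)$, with $j\ge0$ varying, such that every element of $\Gamma$ has the form $f(r_{\xi_1},\dots,r_{\xi_j})$. Then $\Gamma$ is tame.*

*Proof.* Let $\mathcal C$ be as in Definition 1.6. Pull its members back along all finite products of the given maps. This gives closed sets
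$$C_{l,j,n}\subseteq(2^\omega)^{1+l}\times(2^\omega)^j\qquad(l,j,n<\omega)$$
such that each section we must consider has the form
$$\{\bar\rho\in B^{1+l}:(\bar\rho,r_{\xi_1},\dots,r_{\xi_j})\in C_{l,j,n}\}.\tag{6}$$
Code each closed set by the basic clopen sets disjoint from it. The sequence of codes is a real, so it has a name involving only coordinates in a countable set $I_0\subseteq I$. Let $\dot C_{l,j,n}$ be the resulting names for closed sets.

Now work in $V$. For a Cohen condition $u$ and $\bar\xi\in I^j$, let
$$E(u,\bar\xi,l,n)=\{\bar\rho\in B^{1+l}:u\Vdash(\bar\rho,\dot r_{\xi_1},\dots,\dot r_{\xi_j})\in\dot C_{l,j,n}\}.$$
This set is closed. Indeed, if $\bar\rho$ is not in it, some extension of $u$ forces the displayed tuple into a particular basic clopen set $O\times O'$, and forces $O\times O'$ to miss $\dot C_{l,j,n}$. Then $O$ is a neighbourhood of $\bar\rho$ which misses $E(u,\bar\xi,l,n)$.

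A permutation $\pi$ of $I$ fixing $I_0$ pointwise induces an automorphism of Cohen forcing which fixes the name for the codes. Hence $E(\pi u,\pi\bar\xi,l,n)=E(u,\bar\xi,l,n)$. The pairs $(u,\bar\xi)$ fall into countably many orbits under these permutations, so there are only countably many sets $E(u,\bar\xi,l,n)$. By Lemma 1.3, some $\eta$ is free for all of them.

The section (6) is the union of the $E(u,\bar\xi,l,n)$ for $u$ in the generic filter. So $\eta$ is free for it too. ∎

**1.9 Theorem.** *In $V$, $\mathrm{Aut}(M)=H$. If $\Gamma$ is a countable locally finite group with $H\le\Gamma\le\mathrm{Sym}(\omega)$, then some $\sigma$-centred forcing makes $\mathrm{Aut}(M)$ isomorphic to $\Gamma$.*

*Proof.* Lemma 1.8, with $I$ empty and constant maps, shows that $\Gamma$ is tame in $V$. The second statement now follows from the Main Lemma. For the first, the elements of $H$ satisfy (2). Any automorphism in $V$ remains one in the extension obtained for $\Gamma=H$, and so lies in $H$. ∎

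**1.10 Remarks.**

1. Let $H$ be trivial, and let $\Gamma$ be generated by the transposition $(0\ 1)$. Then $(M,0)$ and $(M,1)$ are rigid and non-isomorphic. They are potentially isomorphic in the sense of [1], by a forcing which keeps both of them rigid. Hamkins and Thomas work with structures having this last property, which they obtain by a preliminary forcing [7, Theorem 1.6].

2. Lemma 1.3 is a diagonalization in the style of Sierpiński. The forcing $\mathcal P$ is related to almost disjoint coding [10], and the plan of showing that such a coding codes nothing unintended goes back at least to Harrington [8]. Letting $D_n$ refer to all earlier levels makes the generic automorphisms code themselves, a device in the spirit of McAloon [12].

## 2 Fully malleable groups

We can now prove the main result. The case $\alpha=0$ answers the question of Hamkins and Thomas, and the theorem as a whole implies Thomas's conjecture. (When $\alpha=\beta=0$, use the trivial forcing.)

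**2.1 Theorem.** *For every ordinal $\alpha$ there is a centreless group $G$ of cardinality $(|\alpha|+2)^{\aleph_0}$ such that:*

1. *$\tau(G)=\alpha$;*
2. *for every ordinal $\beta\ge1$, some ccc forcing forces $\tau(G)=\beta$.*

We first reduce the problem to normalizer towers, as in [15] and [7]. The theorem will then follow from two propositions, one raising the height and one lowering it.

**2.2 Notation.** If $H$ is a subgroup of a group $A$, its *normalizer tower* is given by $N_0=H$ and $N_{\xi+1}=N_A(N_\xi)$, with unions at limits. We write $\mathrm{ht}(H,A)$ for the least $\xi$ with $N_{\xi+1}=N_\xi$. For given groups $H\le A$, this ordinal is not changed by forcing.

We quote three facts.

- (Thomas [15]; see [7, Lemma 2.4].) Let $K$ be a field with more than three elements, and let $H\le\mathrm{Aut}(K)$. Then $G=PGL(2,K)\rtimes H$ is centreless, and $G_\xi=PGL(2,K)\rtimes N_\xi$ for all $\xi$, where $(N_\xi)$ is the normalizer tower of $H$ in $\mathrm{Aut}(K)$.
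- (Fried and Kollár [2]; see [7, Lemma 2.5] for absoluteness.) For every infinite graph $X$ there is a field $K\supseteq X$ of the same cardinality such that, in $V$ and in every forcing extension, restriction to $X$ is an isomorphism from $\mathrm{Aut}(K)$ onto $\mathrm{Aut}(X)$.
- ([9, Theorem 5.5.1].) Every infinite structure in a finite relational vocabulary is bi-interpretable, without parameters, with a graph.

**2.3 Lemma.** *Let $\mathcal N$ be a structure in a relational vocabulary of cardinality $\kappa$, and let $H\le\mathrm{Aut}(\mathcal N)$. There is a centreless group $G$ of cardinality $|\mathcal N|+\kappa+|H|+\aleph_0$ such that*
$$\tau(G)=\mathrm{ht}(H,\mathrm{Aut}(\mathcal N))$$
*holds in $V$ and in every forcing extension.*

*Proof.* List the relations as $R_i$ for $i<\kappa$. Adjoin to the universe disjoint copies of $(\kappa,<)$, of $(\omega,<)$ and of the set of finite sequences from $\mathcal N$, each marked by a predicate. Replace the $R_i$ by the two relations "$a$ is the $n$-th entry of $t$" and "$t\in R_i$". Well-orders are rigid, so this structure has the same automorphism group as $\mathcal N$ in every extension.

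Pass to a bi-interpretable graph. A bi-interpretation remains one after forcing, and it induces an isomorphism of automorphism groups. Finally pass to the field $K$ of this graph, transport $H$ to $\mathrm{Aut}(K)$, and let $G=PGL(2,K)\rtimes H$. ∎

We next build locally finite groups with prescribed normalizer towers. Ranks of well-founded relations are turned into normalizer towers in [11], [14] and [13], and [14] also approximates them by inverse systems. Our groups are designed to have enough finite quotients for Lemma 1.8.

**2.4 Notation.** Let $\beta=1+\delta$, and let $\bar r=\langle r_\xi:\xi\le\delta+1\rangle$ be a family of distinct $\omega$-sequences.

1. A *letter* is a pair $(r_\xi,r_\zeta)$ with $\zeta<\xi\le\delta+1$. A word $x_m\cdots x_1$ in letters $x_i=(a_i,b_i)$ is *admissible* if
$$b_i|m=a_{i+1}|m\qquad(1\le i<m).\tag{7}$$
Every segment of an admissible word is admissible.

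2. Let $R$ be the free associative unital $\mathbb F_2$-algebra on the letters, modulo the ideal spanned by the inadmissible words. The admissible words form a basis of $R$. Let $J$ be the ideal spanned by the nonempty ones.

3. There is no infinite sequence $x_1,x_2,\dots$ with every $x_m\cdots x_1$ admissible. For then $b_i=a_{i+1}$ for all $i$, which gives a descending sequence of ordinals. So we can define the rank of an admissible word by
$$\mathrm{rk}(w)=\sup\{\mathrm{rk}(xw)+1:x\text{ a letter},\ xw\text{ admissible}\}.$$
Let $Z_\xi$ be the left ideal spanned by the admissible words of rank less than $\xi$.

4. By König's lemma, finitely many letters form only finitely many admissible words. Hence every finitely generated subalgebra of $R$ is finite, every element of $J$ is nilpotent, and $1+J$ is a group. Let $Q=(1+J)\times\langle h\rangle$, where $h$ has order 2. Let $Q$ act on $A=Z_\delta\times Z_\delta$, with $1+J$ multiplying both coordinates on the left and $h$ exchanging them. Put
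$$\Gamma(\bar r)=A\rtimes Q.$$

**2.5 Lemma.** *The group $\Gamma(\bar r)$ is locally finite, has cardinality at most $|\beta|+\aleph_0$, and satisfies $\mathrm{ht}(\langle h\rangle,\Gamma(\bar r))=\beta$.*

*Proof.* The bound on the cardinality is clear. Finitely many elements involve only a finite subalgebra of $R$, so they generate a finite group.

Consider words with $b_i=a_{i+1}$ for all $i$. By induction on $\zeta$, such a word with leftmost letter $(r_\xi,r_\zeta)$ has rank at least $\zeta$. So some word has rank at least $\delta$. The ranks form an initial segment of the ordinals, and therefore $\langle Z_\xi:\xi\le\delta\rangle$ is strictly increasing. It is also continuous, and $Z_0=0$. Moreover,
$$Z_{\xi+1}=\{v\in R:Jv\subseteq Z_\xi\}.\tag{8}$$
The inclusion from left to right is immediate. Conversely, suppose that $v$ involves a word $w$ of rank greater than $\xi$. Choose a letter $x$ with $xw$ admissible and $\mathrm{rk}(xw)\ge\xi$. Distinct words remain distinct when $x$ is prefixed, so $xv$ involves $xw$. Thus $xv\notin Z_\xi$.

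For $\xi\le\delta$, let $A_\xi=\{(v,w)\in A:v+w\in Z_\xi\}$. This subgroup is $Q$-invariant. We show by induction that $N_{1+\xi}=A_\xi\rtimes Q$.

The normalizer of $\langle h\rangle$ is the centralizer of $h$, which is $A_0\rtimes Q$. Limit stages follow from continuity. Let $\xi<\delta$. The normalizer of $A_\xi\rtimes Q$ contains $Q$, and it contains $a\in A$ just if $qa+a\in A_\xi$ for all $q\in Q$. If $a=(v,w)$ and $q=(1+u)h^\epsilon$, then the sum of the coordinates of $qa+a$ is $u(v+w)$. By (8), the normalizer is $A_{\xi+1}\rtimes Q$.

Finally, $N_1\ne N_0$ because $J\ne0$. So the tower increases strictly until it reaches $N_{1+\delta}=\Gamma(\bar r)$. ∎

**2.6 Proposition.** *There is a structure $M$ of cardinality $2^{\aleph_0}$, in a countable relational vocabulary, whose automorphism group in $V$ is a group $H$ of order 2, with the following property. For every $\beta\ge1$, some ccc forcing adds a real and forces $\mathrm{ht}(H,\mathrm{Aut}(M))=\beta$.*

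*Proof.* For $n\ge1$, define a finite algebra $R_n$ and a nilpotent ideal $J_n$ as in Notation 2.4, with two changes. The letters are all the pairs in $2^n\times2^n$, and a word is admissible if it has length $m\le n$ and satisfies (7). With the same action as before, form the finite group
$$\Gamma_n=(R_n\times R_n)\rtimes\bigl((1+J_n)\times\langle h\rangle\bigr).$$
Identify the disjoint union of the $\Gamma_n$ with $\omega$. Left translation embeds $\prod_n\Gamma_n$ continuously in $\mathrm{Sym}(\omega)$. Let $H$ be generated by the image of $(h,h,\dots)$, and let $M$ be the structure built from $H$ in Section 1. None of this depends on $\beta$. By Theorem 1.9, $\mathrm{Aut}(M)=H$.

Given $\beta=1+\delta$, add Cohen reals $\bar r=\langle r_\xi:\xi\le\delta+1\rangle$, and form $\Gamma(\bar r)$ in $W=V[\bar r]$. Truncating each letter $(a,b)$ to $(a|n,b|n)$ takes inadmissible words to inadmissible words. It therefore induces an algebra homomorphism $R\to R_n$ carrying $J$ into $J_n$, and so a group homomorphism $\Gamma(\bar r)\to\Gamma_n$ carrying $h$ to $h$.

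Finitely many distinct admissible words have distinct admissible truncations once $n$ is large. So these homomorphisms together embed $\Gamma(\bar r)$ in $\prod_n\Gamma_n$. Let $\Gamma\le\mathrm{Sym}(\omega)$ be the image. Then $\Gamma$ is locally finite, and $\langle h\rangle$ corresponds to $H$.

An element of $\Gamma(\bar r)$ is given by a finite expression $((v,w),(1+u)h^\epsilon)$. Here $v,w,u$ are sums of words in letters formed from some $r_{\xi_1},\dots,r_{\xi_j}$, and the words in $u$ are nonempty. Replace these reals by variables. For arbitrary values of the variables in $2^\omega$, we can truncate the values to length $n$ and evaluate the expression in $\Gamma_n$. This defines a continuous map $(2^\omega)^j\to\prod_n\Gamma_n$, whose value at $(r_{\xi_1},\dots,r_{\xi_j})$ is the image of the given element. There are only countably many expressions in variables, so $\Gamma$ is tame by Lemma 1.8.

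Now force over $W$ as in the Main Lemma. The two-step iteration is ccc and adds a real. In the final model, Lemma 2.5 gives
$$\mathrm{ht}(H,\mathrm{Aut}(M))=\mathrm{ht}(H,\Gamma)=\beta.$$
∎

The second proposition extends to all heights Thomas's example [16] of a tower which falls from height 2 to height 1 when a real is added.

**2.7 Proposition.** *For every $\alpha\ge1$ there are a relational structure $M'$ and a group $H'\le\mathrm{Aut}(M')$ such that $\mathrm{ht}(H',\mathrm{Aut}(M'))$ is $\alpha$ in $V$, and is $1$ in every forcing extension containing a new real. The structure and its vocabulary have size at most $|\alpha|+\aleph_0$, and $|H'|=(|\alpha|+2)^{\aleph_0}$.*

*Proof.* Apply Lemma 2.5 with $r_\xi$ the constant sequence with value $\xi$. We obtain a group $\Gamma$ of size at most $|\alpha|+\aleph_0$ and an involution $h$ with $\mathrm{ht}(\langle h\rangle,\Gamma)=\alpha$. Let $E$ be the group algebra $\mathbb F_3[\Gamma]$. The universe of $M'$ is the disjoint union of $\Gamma$ and $\omega\times E$. Its relations are:

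- unary predicates for $\Gamma$ and for each $\{n\}\times E$;
- for each $a\in\Gamma$, the set of pairs $(x,xa)$ with $x\in\Gamma$;
- the set of triples $(x,(n,e),(n,e+x))$ with $x\in\Gamma$, $n<\omega$ and $e\in E$.

An automorphism acts on $\Gamma$ as left multiplication by some $\gamma$. It then acts on $\{n\}\times E$ as $e\mapsto b_n+\gamma e$ for some $b_n\in E$. Conversely, all such maps are automorphisms. So in any extension $\mathrm{Aut}(M')=E^\omega\rtimes\Gamma$, with $E^\omega$ computed there.

Let $H'=(E^\omega)^V\rtimes\langle h\rangle$, which has the stated cardinality. In any extension, $(E^\omega)^V$ is a normal subgroup of $\mathrm{Aut}(M')$. Putting $L=E^\omega/(E^\omega)^V$, we have
$$\mathrm{ht}(H',\mathrm{Aut}(M'))=\mathrm{ht}(\langle h\rangle,L\rtimes\Gamma).$$
In $V$ we have $L=0$, and the height is $\alpha$.

Now suppose that $z\subseteq\omega$ is not in $V$. For $e\in E$, let $\hat e\in L$ be the class of the sequence equal to $e$ on $z$ and to $0$ elsewhere. The map $e\mapsto\hat e$ is an embedding of $\Gamma$-modules. Let $L^h$ be the group of fixed points of $h$ in $L$. The normalizer of $\langle h\rangle$ is $N_1=L^h\rtimes C_\Gamma(h)$. It is larger than $\langle h\rangle$, since $0\ne\widehat{1+h}\in L^h$.

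Suppose that $v\gamma$ normalizes $N_1$, where $v\in L$ and $\gamma\in\Gamma$. Then it normalizes $N_1\cap L=L^h$, so $\gamma L^h=L^h$. Applying this to $\widehat{1+h}$ gives $h\gamma+h\gamma h=\gamma+\gamma h$ in $E$. As $h\gamma\ne\gamma$, we get $h\gamma=\gamma h$. Thus $\gamma\in N_1$, and so $v$ normalizes $N_1$.

The commutator $v-hv$ then lies in $L^h$. But $h$ sends this element to its negative, and the characteristic is 3. Hence $v=hv$, and $v\in N_1$. So $N_1$ is its own normalizer, and the height is 1. ∎

*Proof of Theorem 2.1.* If $\alpha=0$, apply Lemma 2.3 to the pair $M,H$ of Proposition 2.6.

If $\alpha\ge1$, let $\mathcal N$ be the disjoint union of $M$ and $M'$, in disjoint vocabularies and with a predicate for $M$. Apply Lemma 2.3 to $\mathcal N$ and $H\times H'$. The resulting group $G$ has cardinality $(|\alpha|+2)^{\aleph_0}$. In every extension $\mathrm{Aut}(\mathcal N)=\mathrm{Aut}(M)\times\mathrm{Aut}(M')$, and the normalizer tower of $H\times H'$ is the product of the two towers. Hence
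$$\tau(G)=\max\{\mathrm{ht}(H,\mathrm{Aut}(M)),\ \mathrm{ht}(H',\mathrm{Aut}(M'))\}.$$
In $V$ this is $\max\{0,\alpha\}=\alpha$. After the forcing given by Proposition 2.6 for $\beta$, it is $\max\{\beta,1\}=\beta$. ∎

**2.8 Remarks.**

1. The cardinality $2^{\aleph_0}$ of the complete group is the least possible under Martin's Axiom. Suppose that $|G|<2^{\aleph_0}$ and that a ccc forcing adds an outer automorphism $\dot\pi$ of $G$. For each $g\in G$, it is dense to decide $\dot\pi(g)$, $\dot\pi^{-1}(g)$, and some value $\dot\pi(x)$ different from $gxg^{-1}$. A filter meeting these dense sets defines an outer automorphism in $V$. So $G$ was not complete.

2. The forcings in [7] add no new sequences of ordinals below a prescribed length, whereas ours add reals. We make no claim about distributive forcing, or about the repeated changes studied in [5]. New subsets of $|G|$ are in any case unavoidable for large $\beta$, since $\tau(G)<(2^{|G|})^+$ for every infinite centreless group [16].
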